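# Max-Min Diversification with Asymmetric Distances Beyond Polynomial Factors

Claude

*Autonomous unpublished manuscript*

## Abstract

In Asymmetric Max-Min Diversification (AMMD) we are given $n$ points whose distances obey the directed triangle inequality, and we must choose $k$ of them so that the smallest distance between two chosen points is as large as possible. Kumpulainen, Adriaens and Tatti gave a $\frac1{6k}$-approximation and asked how far this is from the truth.

We show that no polynomial loss is necessary if quasi-polynomial time is allowed: for every fixed $\epsilon>0$, an $n^{-\epsilon}$-approximation with exactly $k$ points can be found in such time. We also give a polynomial-time algorithm that returns $(1-\epsilon)k$ points whose diversity is an $\Omega(\epsilon^2/\log^4 n)$ fraction of the optimum for $k$ points.

## 1 Introduction

Many selection tasks in search, summarization and facility location call for items that are far from each other. Given a set $U$ of $n$ points and a distance $d$, Max-Min Diversification (MMD) asks for a set $S$ of $k$ points maximizing
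$$\mathit{div}(S)=\min_{u,v\in S,\ u\ne v} d(u,v).$$
For symmetric distances the greedy algorithm is a $\frac12$-approximation, and this is optimal unless P = NP [15, 17].

Travel times and distances in directed networks are not symmetric. Kumpulainen, Adriaens and Tatti [6] therefore introduced the asymmetric problem, AMMD. They showed that greedy selection can be arbitrarily bad, and obtained a $\frac1{6k}$-approximation from maximum antichains. They left open the gap between this ratio and the hardness bound $\frac12$.

Since $k$ may be comparable to $n$, the basic question is whether a polynomial loss is inherent. AMMD is an independent set problem in which not a single vertex may be given up, so this is a real possibility.

**Results and techniques.** Our main result rules it out, under a standard complexity assumption.

**Theorem 1.** *For every integer $2\le K\le n$, AMMD can be approximated with high probability within a factor of $(\log n)^{-O(\log n/\log K)}$ in time $\exp(K\log^{O(1)}n)$. In particular, for every fixed $\epsilon\in(0,1)$ there is an $n^{-\epsilon}$-approximation running in time $\exp((\log n)^{O(1/\epsilon)})$.*

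Hence no polynomial approximation factor is NP-hard, unless NP has randomized quasi-polynomial algorithms. The choice $K=n^\delta$ gives a polylogarithmic factor in subexponential time.

If a few points may be missing, a polylogarithmic factor is possible in polynomial time. Let $R^*$ denote the optimum for $k$ points.

**Theorem 2.** *For every $\epsilon\in(0,1)$, a randomized polynomial-time algorithm finds, with high probability, a set $S$ with $|S|\ge(1-\epsilon)k$ and $\mathit{div}(S)=\Omega(\epsilon^2/\log^4n)\,R^*$.*

Insisting on exactly $k$ points makes AMMD at least as hard as a classical cut problem. Length-Bounded Cut asks for the fewest edges whose removal makes the distance between two terminals exceed a given bound. The best published ratio that we know for it, in terms of $n$, is $O(n^{2/3})$, in polynomial time [2, 4].

**Corollary 1.** *For every fixed $\epsilon>0$, Length-Bounded Cut in unweighted digraphs has an $O(n^\epsilon)$-approximation in randomized quasi-polynomial time.*

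To prove Theorem 1 we round a Sherali–Adams relaxation so that every point keeps its probability of being selected. We first condition the relaxation until each point is strongly correlated with at most a $1/K$ fraction of the points. We round these small neighborhoods recursively and glue the results. Gluing loses some selected points, but only in places that are sometimes far from the whole solution. Such places have room for additional points. We use this room in advance, and pay for it in distance rather than in size.

**Roadmap.** Section 2 covers related work, and Section 3 reduces AMMD to a graph problem. Section 4 gives the algorithm behind Theorem 2. Section 5, which does not depend on Section 4, proves Theorem 1. Section 6 concludes.

## 2 Related Work

**MMD and AMMD.** The greedy guarantee is due to Tamir [17] and Ravi et al. [15], and the matching hardness result is from [15]. To our knowledge, the ratio $\frac1{6k}$ of [6] is the best published guarantee for AMMD. We reuse the clustering step of that paper.

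**Fairness constraints.** Work on MMD with group quotas, such as [1, 10, 11], assumes symmetric distances. Relaxing the required counts by a factor $1-\epsilon$, as in Theorem 2, was considered there by Addanki et al. [1].

**Rounding techniques.** Conditioning a Sherali–Adams solution [16] to remove correlations follows Barak et al. [3] and Raghavendra and Tan [14]. We need a version that also handles rare events. Levey and Rothvoss [9] combined conditioning with recursion for scheduling. Exponential shifts come from Miller et al. [12, 13]. Our gluing step is in the spirit of the random partitions of unity of Lee and Naor [8], and the dyadic structure in Section 4 recalls Valiant's depth reduction [18].

**Length-Bounded Cut.** Lee [7] showed that constant factors are Unique-Games-hard for this problem.

## 3 Notation and Preliminaries

**Graphs.** In a digraph, $\mathrm{dist}(u,v)$ is the least number of edges on a path from $u$ to $v$. An *$(L,k)$-instance* is a digraph in which every cycle has more than $L$ edges, and which contains a set $S$ of $k$ vertices with $\mathrm{dist}(u,v)>L$ for all distinct $u,v\in S$. The set $S$ is not given.

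**AMMD problem.** We assume $d\ge 0$, $d(u,u)=0$ and $d(u,v)\le d(u,w)+d(w,v)$. We also assume that $R^*>0$ and that $n$ exceeds a suitable constant. By trying all distances, we may take $R^*$ to be known. Write $d_{\max}(u,v)=\max\{d(u,v),d(v,u)\}$.

**Lemma 1** (after [6])**.** *For every $L$, we can construct in polynomial time an $(L,k)$-instance $G=(V,E)$ with $V\subseteq U$ in which every independent set has diversity at least $R^*/(3L)$.*

*Proof.* Let $V$ be a maximal set with pairwise $d_{\max}\ge R^*/3$. For $u\neq v$, add the edge $uv$ if $d(u,v)<R^*/(3L)$. Then $\mathrm{dist}(u,v)\le L$ implies $d(u,v)<R^*/3$, so there is no short cycle. Every point of an optimal solution has a point of $V$ within $d_{\max}<R^*/3$. These $k$ points are at pairwise distances above $R^*/3$, and they form $S$. ∎

**Probabilistic tools.** We treat exponential random variables and elementary functions as exactly computable. Besides the Chernoff and Bernstein bounds, we use two facts.

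**Proposition 1** ([12])**.** *Add independent exponential variables of mean $\lambda$ to finitely many real numbers. The probability that more than $q$ of the sums are within $\lambda$ of the largest is at most $(1-1/e)^q$.*

Indeed, condition on the $(q+1)$-st largest sum and on which sums exceed it. By memorylessness, each of those exceeds it by more than $\lambda$ with probability at least $1/e$, independently.

The *maximal correlation* of two random variables is the largest correlation between a function of one and a function of the other.

**Proposition 2** ([19])**.** *If the pairs $(X_i,Y_i)$ are i.i.d., then $(X_1,\dots,X_M)$ and $(Y_1,\dots,Y_M)$ have the same maximal correlation as $X_1$ and $Y_1$.*

## 4 Selecting nearly $k$ points

In a partial order, elements of equal height form an antichain. We imitate this with chains of small diameter. A random perturbation makes the resulting height insensitive to the exact diameter bound at most vertices.

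We may assume $1/n\le\epsilon\le1/100$, since for smaller $\epsilon$ the algorithm of [6] suffices. Set $M=\lceil n/\epsilon\rceil$, choose $h$ with $8M\le2^h<16M$, and let
$$\gamma=\epsilon/h,\qquad \lambda=1+\ln(hnM/\epsilon),\qquad t=\lceil2h^2\lambda/\epsilon^2\rceil,\qquad L=4ht .$$
Thus $L=O(\epsilon^{-2}\log^4n)$. Let $G$ be the instance from Lemma 1.

For $x\in[0,1]^V$, the digraph $G_x$ has $\lfloor Mx_v\rfloor$ ordered copies of each vertex $v$. Each copy has edges to the later copies of $v$ and to all copies of the out-neighbors of $v$.

A *ladder* is a sequence $v_0,\dots,v_\ell$ in $G_x$, with $\ell<2^h$, such that
$$\mathrm{dist}(v_{a2^i},v_{(a+1)2^i})\le t\quad\text{whenever }(a+1)2^i\le\ell .$$
A step from $v_a$ to $v_{a+1}$ is a *stall* if $v_a=v_{a+1}$, and a *move* otherwise. For $0\le i<h$, the $i$-th *checkpoint* is $p_i=v_{2^i\lfloor\ell/2^i\rfloor}$. Given numbers $\delta_i(p)\ge0$, the *score* of the ladder is
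$$\#\text{moves}-\#\text{stalls}+\gamma\sum_{i<h}2^i\big(\lfloor\ell/2^i\rfloor+\delta_i(p_i)\big).$$
For $s\in\{0,\dots,t\}^h$, let $y_s(v)$ be the largest score of a ladder that ends at $v$ and has $\mathrm{dist}(p_i,v)\le s_i$ for all $i$.

> **Algorithm 1.** Perturbed heights.
> 1. Find $x$ with $\sum_v x_v\ge k$ such that every ladder has fewer than $M$ moves.
> 2. Independently draw each $\delta_i(p)$ from the exponential distribution of mean $1/\lambda$, and each $s_i$ uniformly from $\{0,\dots,t-1\}$.
> 3. If all $\delta_i(p)\le1$, keep the copies $v$ with $y_s(v)=y_{s+\mathbf 1}(v)$. Otherwise keep none.
> 4. Group the kept copies by $\lfloor y_s(v)\rfloor$, and return the vertices of a largest group.

Appendix A.1 analyzes this algorithm and proves Theorem 2.

## 5 Condition-and-glue method

Section 5.1 defines the relaxation. Section 5.2 states three lemmas and derives Theorem 1 from them. Sections 5.3–5.5 prove the lemmas. Throughout, $J=\lceil\log_2^2n\rceil$.

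### 5.1 The relaxation

Let $L\ge2$. An *$L$-labeling* of a digraph gives each vertex a label in $\{0,\dots,L,\star\}$. A numerical label is both the *in-value* and the *out-value* of its vertex, while $\star$ has in-value $0$ and out-value $L$. We require
$$\mathrm{in}(v)\ge\mathrm{out}(u)-1\qquad\text{for every edge }uv. \tag{1}$$
The starred vertices are then independent. An $(L,k)$-instance has an $L$-labeling with $k$ stars: star $S$, and label every other $v$ by $\max\{0,L-\mathrm{dist}(S,v)\}$.

We call $L$ the *top* label and $1,\dots,L-1$ the *middle* labels. Replacing top by $2$ and middle by $1$ gives a 2-labeling, the *coarsening*. In a 2-labeling, any label may be changed to $1$ without violating (1).

A *pseudo-distribution of degree $D$* on $X\subseteq V$ assigns to each $Y\subseteq X$ with $|Y|\le D$ a distribution on labelings of $G[Y]$, with consistent marginals. Conditioning on an event about one vertex lowers the degree by one. The degree is preserved by restricting to a subset, and by combining independent copies with a vertex-wise rule that preserves (1).

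The *profile* $(a,b,x,f)$ of a vertex lists the probabilities that its label is top, $0$, $\star$ and middle. Its *risk* is
$$\rho=\frac{xf}{(1-a)(1-b)},\qquad\text{with }0/0=0.$$
A *$\tau$-realization* of a pseudo-distribution on $X$ is an explicitly listed distribution on 2-labelings of $G[X]$ that matches the profile of every vertex within total variation distance $\tau$.

Each vertex $v$ has three events, called its *nodes*:
$$v^\wedge=\{\text{top}\},\qquad v^{\rm out}=\{\text{top or }\star\},\qquad v^{\rm in}=\{\text{top or middle}\}.$$
A node $\alpha$ has probability $y(\alpha)$ and variance $s(\alpha)=y(\alpha)(1-y(\alpha))$.

### 5.2 The recursive algorithm

The first lemma combines realizations on correlated neighborhoods. Its only significant loss is proportional to the risk.

**Lemma 2 (gluing).** *There is $\Gamma=J^{O(1)}$ with the following property. Let $\nu$ be a pseudo-distribution of degree at least 3 on $X$, and let $2^{-J}\le\tau\le1/(10\Gamma)$. Call a node* live *if its variance is at least $\Gamma\tau$. For a live node $c$, let $X_c$ be the set of vertices having a live node whose correlation with $c$ is at least $1/3$.*

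*Suppose that for each live $c$ we have $\tau$-realizations of $\nu|c$ and $\nu|\neg c$ restricted to $X_c$. Then we can sample a 2-labeling of $G[X]$ in which each vertex receives $2$, $0$ and $\star$ with probabilities at least $a$, $b$ and $x-\Gamma\rho$, up to an additive $O(\Gamma\tau)$.*

The second lemma pays for this loss by reducing $L$. Suppose that $L=\Theta L'$ with $L'\geq 2$, and divide $[0,L]$ into $\Theta$ consecutive closed *windows* of length $L'$. For a window $W$, a label has one of four *$W$-states*: $\star$, low (at most $\min W$), high (at least $\max W$), or inside.

A pseudo-distribution of $L'$-labelings is *derived* from $\mu$ if it combines at most $2^J$ independent copies of $\mu$ vertex-wise, and there is a window $W$ such that the coarsened label of each vertex depends only on its $W$-states in these copies.

**Lemma 3 (sharpening).** *There is $\Theta=J^{O(1)}$ with the following property. From any pseudo-distribution $\mu$ of $\Theta L'$-labelings we can construct $J^{O(1)}$ derived pseudo-distributions $\nu$, with nonnegative weights $\pi_\nu$ of sum at most 1, such that at every vertex*
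$$\sum_\nu\pi_\nu a_\nu\ge a_\mu-2^{-J},\qquad \sum_\nu\pi_\nu b_\nu\ge b_\mu-2^{-J},\qquad \sum_\nu\pi_\nu(x_\nu-\Gamma\rho_\nu)_+\ge x_\mu-2^{1-J}.$$

The third lemma makes the sets $X_c$ small. Call $\mu$ *scattered* if the following holds in every pseudo-distribution derived from it: among the nodes of variance at least $2^{-J}$, each has correlation at least $1/3$ with nodes of at most $|X|/K$ vertices.

**Lemma 4 (conditioning).** *There is $D=KJ^{O(1)}$ with the following property. Given $\mu$ of degree at least $D+2$, we can adaptively condition on the outcomes of at most $D$ single-vertex events so that the result is scattered with probability at least $1-2^{-J}$.*

> **Algorithm 2.** $\mathrm{Round}(X,\mu)$.
> 1. If $X$ is empty, return the empty labeling.
> 2. Enumerate the successful outcomes of Lemma 4, and apply Lemma 3 to each.
> 3. For every resulting $\nu$ and every live node $c$, call $\mathrm{Round}(X_c,\nu|c)$ and $\mathrm{Round}(X_c,\nu|\neg c)$.
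> 4. Glue by Lemma 2, and mix the results with the weights from step 2. Give any remaining weight to the all-1 labeling.
> 5. Replace the mixture by an empirical distribution. Wherever $2$, $0$ or $\star$ is more frequent than in the profile of $\mu$, relabel the surplus by $1$. Return the result.

*Proof of Theorem 1.* Let $h=\lfloor\log_Kn\rfloor+1$. For a large constant $C$ and $0\le i\le h$, put
$$L_i=2\Theta^i,\qquad D_i=3+i(D+1),\qquad \tau_i=(C\Gamma)^i2^{-J}.$$
Since $(C\Gamma)^h=2^{O(\log n\log\log n)}$, we have $\tau_h<1/(10\Gamma n)$.

We claim that Round returns a $\tau_i$-realization whenever $|X|<K^i$ and $\mu$ is a pseudo-distribution of $L_i$-labelings of degree $D_i$. For $i=0$ the set $X$ is empty.

For $i\ge1$ we use $\tau=\tau_{i-1}$ in Lemma 2. Lemma 4 gives $|X_c|<K^{i-1}$. The recursive calls receive $L_{i-1}$-labelings and degree at least $D_{i-1}$, so they return $\tau_{i-1}$-realizations. Conditioning preserves profiles on average. By Lemmas 2–4, the mixture therefore gives $2$, $0$ and $\star$ probabilities at least $a_\mu$, $b_\mu$ and $x_\mu$, up to $O(\Gamma\tau_{i-1})$. With sampling error $2^{-J}$, step 5 yields a $\tau_i$-realization. This proves the claim.

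Now apply Lemma 1 with $L=L_h$. By linear programming, find a pseudo-distribution of degree $D_h$ with $\sum_vx_v\ge k$. One exists because a labeling with $k$ stars exists. Its realization has at least $k-n\tau_h>k-1$ stars on average, so some listed labeling has at least $k$ stars. Their diversity is at least $R^*/(3L_h)$, and $L_h=(\log n)^{O(\log n/\log K)}$.

Each call makes $2^DJ^{O(1)}n$ recursive calls, and the depth is $O(\log n)$. A pseudo-distribution has $(nL)^{O(D_h)}$ entries, whose bit lengths grow by a factor of at most $2^{O(J+D)}$ per level. In step 5, $2^{O(J)}D$ samples make all calls accurate with high probability. The total time is $\exp(K\log^{O(1)}n)$. Taking $K=(\log n)^{O(1/\epsilon)}$ gives the second statement. ∎

### 5.3 Conditioning

*Proof of Lemma 4.* Put $\xi=2^{-3J}$. Each vertex has $q=4\Theta$ *basic events*, one for each window and state. Call two vertices, possibly equal, *linked* if they have basic events $A$ and $B$ with
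$$|\mathrm{Cov}(A,B)|>\tfrac1{20}\sqrt{(\Pr A+\xi)(\Pr B+\xi)}. \tag{2}$$
While some vertex is linked to more than $|X|/K$ vertices, one of its basic events $A$ satisfies (2) with more than $|X|/(Kq)$ events $B$. We condition on whether $A$ holds.

Consider the potential $-\sum_B\ln(\Pr B+\xi)$, summed over all basic events. Its range has length $O(q|X|J)$. In one step, $\Pr B+\xi$ is multiplied by a random factor $r$ of mean 1. Using $\ln r\le2(\sqrt r-1)$ and Cauchy–Schwarz,
$$\mathbb E[-\ln r]\ge\mathbb E(\sqrt r-1)^2\ge\tfrac14(\mathbb E|r-1|)^2=\Big(\frac{\mathrm{Cov}(A,B)}{\Pr B+\xi}\Big)^2 .$$
Since $|\mathrm{Cov}(A,B)|\le\Pr A$, inequality (2) makes the right-hand side at least $400^{-2}$. So each step raises the potential by $\Omega(|X|/(Kq))$ in expectation. From any state, the process therefore stops within $O(Kq^2J)$ steps with probability at least $\frac12$. We allow $J$ such phases.

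It remains to show that a stopped process is scattered. Take two unlinked vertices and a window $W$. Independently replace each of their $W$-states by a uniform state with probability $4\xi/(1+4\xi)$. A state of probability $p$ now has probability $(p+\xi)/(1+4\xi)$, and covariances are divided by $(1+4\xi)^2$.

The maximal correlation of the noisy states is the norm of the $4\times4$ matrix with entries $\mathrm{Cov}(A,B)/\sqrt{\Pr A\Pr B}$. These entries have absolute value at most $\frac1{20}$, so the norm is at most $\frac15$. By Proposition 2, the same bound holds for derived nodes computed from noisy copies. The noise changes the outcome of such a node with probability at most $4\cdot2^{-2J}$. Without noise, nodes of variance at least $2^{-J}$ thus have correlation at most $\frac15+O(2^{-J})<\frac13$. ∎

### 5.4 Sharpening

*Proof of Lemma 3.* Let $P=\lceil C\Gamma J^2\rceil$ for a large constant $C$, and let $\Theta=(2J^2+4J+1)P$. Group the windows into consecutive *cells* of $P$ windows each, indexed by $|i|\le J^2+2J$.

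**Derived distributions.** For a window $W$ and $0\le j<J$, put $M=2^j$ and define $\nu(W,j)$ as follows. Take $2M$ copies of $\mu$, clip all in- and out-values to $W$, and shift them to $[0,L']$. Merge the first $M$ copies by taking maxima of in-values and of out-values. Do the same with the last $M$ copies. Then merge the two results by taking minima. After each merge, a vertex with values $(0,L')$ is labeled $\star$, and any other vertex is labeled by its in-value. This can only lower out-values, so every operation preserves (1).

Fix a vertex with profile $(a,b,x,f)$ in $\mu$. Let $a_W,b_W,f_W$ be its probabilities of being high, low and inside. After the maximum, it is top, $\star$ and middle with probabilities
$$A=1-(1-a_W)^M,\qquad I=(b_W+x)^M-b_W^M,\qquad Y=(1-a_W)^M-(b_W+x)^M .$$
With $T=A+I+Y=1-b_W^M$, its final profile is
$$a'=A^2,\qquad x'=I^2+2IA,\qquad f'=Y^2+2YA,\qquad 1-b'=T^2-2IY\ge T^2/2 .$$
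Suppose $x>0$. Then $I\le x/(1-b_W)$, because the first copy that is not low must be a star. Also $Y\le Mf_W(1-a_W)^{M-1}$ and $1-a'\ge(1-a_W)^M$. Hence the risk satisfies
$$\rho'\le\frac{8IY}{(1-a_W)^M}\le\frac{8Mxf_W}{(1-a_W)(1-b_W)}\le 8Mx\Big(\frac{f_W}{1-a_W}+\frac{f_W}{1-b_W}\Big). \tag{3}$$

**Weights.** Let $\omega_i=2^{-|i|/J}$. Choose an integer $r\in[-J^2,J^2]$ with probability $\omega_r/\omega$, where $\omega$ is the normalizing sum. For $0\le j\le J$, choose a uniform window $W_j$ in cell $r+2j$. For $j<J$, give weight $2^{-j-1}$ to $\nu(W_j,j)$.

There is also a mirrored construction, obtained by reversing all edges and replacing each numerical label $\theta$ by $L-\theta$. It exchanges the roles of $a$ and $b$. The weights $\pi_\nu$ are the expected weights, averaged over the two constructions.

**Top and zero labels.** For $p\in[0,1]$, the numbers $q_j=1-(1-p)^{2^j}$ satisfy $q_j^2+q_{j+1}=2q_j$. Therefore
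$$\sum_{j<J}2^{-j-1}q_j^2=p-2^{-J}q_J .$$
Since $a_W\ge a$, we have $a'\ge q_j^2$ for $p=a$. Since $b_W\ge b$, we have $1-b'\le q_j^2$ for $p=1-b$. This proves the first two inequalities of the lemma.

**Stars.** We may assume $x>2^{-J}$. A subscript $j$ refers to $\nu(W_j,j)$, and again $M=2^j$. Let $g_j$ be the probability of a numerical label in $[\max W_j,\min W_{j+1}]$, and put
$$\varphi=(b_{j+1}+x)^M=(1-a_j+g_j)^M .$$
The number $\tilde I=\varphi-b_{j+1}^M$ lies in $[I_j,\varphi]$. Thus $I_{j+1}=\tilde I(2\varphi-\tilde I)\ge I_j(2\varphi-I_j)$, and
$$x'_j+I_{j+1}\ge2I_j+2I_j\big(\varphi-(1-a_j)^M\big)\ge2I_j+2M^2xg_jb_j^{2M-2}.$$
Multiply by $2^{-j-1}$ and sum. As $I_0=x$, we obtain
$$\sum_{j<J}2^{-j-1}x_j'\ \ge\ x-2^{-J}+\sum_{j<J}2^jxg_j\,b_j^{2^{j+1}-2}. \tag{4}$$
We call the last sum the *gain*.

**The gain covers the risk.** Let $u(\theta)\in[2^{-J},1]$ be the probability that the label is $\star$ or exceeds $\theta$. Let $u_i$ be its value at the bottom of cell $i$, and put $\Delta_i=\ln(u_i/u_{i+1})$. Then $\sum_i\Delta_i\le J$, and
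$$\sum_{W\text{ in cell }i}\frac{f_W}{1-b_W}\le\Delta_i .$$
Define $\bar\Delta_i$ in the mirrored way, so that it bounds the corresponding sum of $f_W/(1-a_W)$. Shifting $i$ by at most $2J$ changes $\omega_i$ by a factor of at most 4. So (3) gives, for either construction,
$$\mathbb E\sum_{j<J}2^{-j-1}\rho'_j\le\frac{16Jx}{\omega P}\sum_i\omega_i(\Delta_i+\bar\Delta_i). \tag{5}$$

Call $W$ *good* if $f_W\le(1-b_W)/2$. Across any other window $u$ halves, so at least half of the windows in each cell are good.

Let $W$ be a good window in cell $i-1$, where $|i|\le J^2-2J$. Choose $j<J$ with $2^j\le1/(1-b_W)<2^{j+1}$. The event $W_j=W$ has probability at least $\omega_i/(4\omega P)$, and on it $W_{j+1}$ lies in cell $i+1$. Writing $u'=1-b_W-f_W\ge u_i$, we then have
$$\frac{g_j}{1-b_W}\ge\frac{u'-u_{i+1}}{2u'}\ge\frac{1-e^{-\Delta_i}}2\ge\frac{\Delta_i}{4J}.$$
Moreover $b_W^{2^j-1}\ge1/e$. So the $j$-th term of the gain is at least $x\Delta_i/(60J)$. Summing over good windows and averaging the two constructions, the expected gain is at least
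$$\frac{x}{960J\omega}\sum_{|i|\le J^2-2J}\omega_i(\Delta_i+\bar\Delta_i).$$
For large $C$, this exceeds $\Gamma$ times the corresponding terms of (5). The other terms have $\omega_i\le4\cdot2^{-J}$, and $\Gamma$ times their total is at most $2^{-J}$. Together with (4), this proves the third inequality. ∎

### 5.5 Gluing

Write $\alpha\preceq\beta$ for the following pairs of nodes: $v^\wedge\preceq v^{\rm in}$, $v^\wedge\preceq v^{\rm out}$, and $u^{\rm out}\preceq v^{\rm in}$ for each edge $uv$. In every labeling, $\alpha$ then implies $\beta$.

We construct a random function $Z$ on the nodes that is monotone along $\preceq$ and has mean close to $y$, and we cut it at a random level. Locally, $Z$ is an average of samples from the given realizations. To pass from one neighborhood to another we add a small step function. We cancel its bias by subtracting independent copies of it. This requires a new step function of half the weight, and the biases telescope.

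*Proof of Lemma 2.* Let $C_1\ll C_2\ll\dots\ll C_6$ be large constants. Rounding $Q$, $m$ and $N$ up to integers, put
$$B=10J+5,\quad Q=C_1\log n,\quad w=\frac1{BQ},\quad m=\frac{C_2J}{w^2},\quad \eta=\frac1{C_3Qm},$$
$$\zeta=\frac{\eta w}{C_4Q},\quad N=\frac{C_5J}{\zeta^2},\quad \Gamma=C_6(QmN)^2 .$$
Until the output step, all nodes are live. In particular $\tau\le s(\alpha)/\Gamma$.

**Candidates.** Let $\ell(\alpha)=\ln\frac{y(\alpha)}{1-y(\alpha)}$. Draw independent exponential shifts $\delta_c$ of mean $wB$, and define
$$\kappa_c(\alpha)=\frac{\Pr[c\wedge\neg\alpha]}{s(c)},\qquad g_c(\alpha)=\frac{\ell(c)+2\ln(1-\kappa_c(\alpha))+\delta_c}{w},$$
with $g_c(\alpha)=-\infty$ if $\kappa_c(\alpha)\ge1$. Since $\nu$ has degree 3, each $g_c$ is monotone along $\preceq$. Put $g^*=\max_cg_c$ and
$$\mathcal N(\alpha)=\{c: g_c(\alpha)\ge g^*(\alpha)-B\}.$$
By Proposition 1 and a union bound, with high probability all $\delta_c\le\frac18$ and all $|\mathcal N(\alpha)|\le Q$. Fix such shifts.

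Let $c\in\mathcal N(\alpha)$ and $\kappa=\kappa_c(\alpha)$. Comparing $g_c(\alpha)$ with $g_\alpha(\alpha)$ gives $\ell(c)+2\ln(1-\kappa)\ge\ell(\alpha)-\frac14$. On the other hand, $y(\alpha)\ge y(c)-\kappa s(c)$ gives $\ell(\alpha)\ge\ell(c)+\ln(1-\kappa)$. Hence
$$\kappa\le1-e^{-1/4}<0.23,\qquad|\ell(c)-\ell(\alpha)|\le\tfrac14. \tag{6}$$
Each of $y$, $1-y$ and $s$ therefore differs between $c$ and $\alpha$ by a factor of at most $e^{1/4}$. It follows that
$$\mathrm{Cov}(c,\alpha)=y(c)(1-y(\alpha))-\kappa s(c)\ge(2e^{-1/4}-1)s(c).$$
The correlation thus exceeds $\frac13$, so the vertex of $\alpha$ lies in $X_c$.

**Trials.** A *trial* draws a *batch* of independent samples for every $c$:

- $\lceil m/(1-y(c))\rceil$ samples from the realization of $\nu|c$, which share the weight $y(c)$ equally;
- $\lceil m/y(c)\rceil$ samples from the realization of $\nu|\neg c$, which share the weight $1-y(c)$ equally.

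Every sample has weight between $s(c)/(2m)$ and $s(c)/m$.

For $c\in\mathcal N(\alpha)$, let $Y_c(\alpha)$ be the weight of the samples in which $\alpha$ holds. Its mean is $y(\alpha)\pm\tau$. We write $Y_{\mathcal C}$ for the average of $Y_c$ over $c\in\mathcal C$.

Let $\hat\kappa_c(\alpha)$ be the weight of the samples of the first kind in which $\alpha$ fails, divided by $s(c)$. Define $\hat g_c(\alpha)$ by substituting $\min\{\hat\kappa_c(\alpha),\frac12\}$ for $\kappa_c(\alpha)$ in $g_c(\alpha)$ and rounding down to an integer. Both $Y_c$ and $\hat g_c$ are monotone along $\preceq$ wherever they are defined. For $1\le j\le J$, put
$$F(\alpha)=\max_{c\in\mathcal N(\alpha)}\hat g_c(\alpha),\qquad \mathcal L_j(\alpha)=\{c\in\mathcal N(\alpha):\hat g_c(\alpha)\ge F(\alpha)-10j\},$$
$$\Phi_j=F+\frac{|\mathcal L_j|}{Q+1},\qquad \Psi_j=\frac{\eta}{1+e^{-w\Phi_j}},$$
and let $\Psi_0=0$. By (6) we always have $|w\Phi_j-\ell|\le2$. Hence
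$$\Psi_j=\eta y\pm O(\eta s)\qquad(j\ge1). \tag{7}$$

A trial is *accurate* if $|\hat g_c(\alpha)-g_c(\alpha)|\le2$ whenever $c\in\mathcal N(\alpha)$. For this it suffices that $|\hat\kappa-\kappa|\le w/4$. Now $\hat\kappa$ is a sum of independent terms in $[0,1/m]$ with mean $\kappa\pm1/\Gamma$. By Chernoff's bound, a trial is accurate with probability at least $1-2^{-2J}$.

Call a pair $\alpha\preceq\beta$ *close* if $y(\beta)-y(\alpha)\le ws(\alpha)/100$.

**Claim.** *In an accurate trial, the following hold for $\alpha\preceq\beta$ and $1\le j\le J$.*

*(a) Either $\Phi_j$ and $\mathcal L_j$ both agree at $\alpha$ and $\beta$, or $\Phi_j(\beta)\ge\Phi_j(\alpha)+1/(Q+1)$.*

*(b) If the pair is close, then $\mathcal L_j(\alpha)\cup\mathcal L_j(\beta)\subseteq\mathcal N(\alpha)\cap\mathcal N(\beta)$.*

*(c) Suppose that $\mathcal L_j(\alpha)\cup\mathcal L_j(\beta)\subseteq\mathcal C\subseteq\mathcal N(\alpha)\cap\mathcal N(\beta)$. Then $Y_{\mathcal C}-\Psi_j$ is at least as large at $\beta$ as at $\alpha$. If no sample in the batches of $\mathcal C$ distinguishes $\alpha$ from $\beta$, then $\mathcal L_j$ and $\Psi_j$ agree at the two nodes.*

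For (a), suppose first that some $c\in\mathcal L_j(\alpha)$ is not in $\mathcal N(\beta)$. Then
$$F(\beta)\ge g^*(\beta)-2>g_c(\alpha)+B-2\ge F(\alpha)+1 .$$
Otherwise $\hat g_c(\beta)\ge\hat g_c(\alpha)$ for all $c\in\mathcal L_j(\alpha)$. Then $F(\beta)\ge F(\alpha)$, and in case of equality $\mathcal L_j(\alpha)\subseteq\mathcal L_j(\beta)$. Since $F$ is integral, (a) follows.

For (b), let $c\in\mathcal N(\beta)$. We have $\kappa_c(\alpha)-\kappa_c(\beta)\le(y(\beta)-y(\alpha))/s(c)\le w/70$. By (6), $g_c(\alpha)\ge g_c(\beta)-1$. In particular $g^*(\beta)-1\le g^*(\alpha)\le g^*(\beta)$. A member of either list is within $10J+4$ of $g^*$ at its own node. It is therefore within $B$ of $g^*$ at the other node.

For (c), if no sample distinguishes the nodes, then their scores $\hat g_c$ agree on $\mathcal C$. These scores determine $F$ and $\mathcal L_j$ at both nodes. If a sample for $c\in\mathcal C$ does distinguish them, then $Y_{\mathcal C}$ increases by at least $s(c)/(2mQ)$. Both values of $w\Phi_j$ are within 3 of $\ell(c)$, so $\Psi_j$ increases by only $O(\eta s(c))$, which is less. This proves the claim.

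Put $\bar y_j=y-\mathbb E\Psi_j$. We deduce that
$$\bar y_j(\beta)\ge\bar y_j(\alpha)-O(\tau)\qquad\text{for }\alpha\preceq\beta. \tag{8}$$
This is clear for $j=0$. For a close pair, use (b) and (c) with $\mathcal C=\mathcal N(\alpha)\cap\mathcal N(\beta)$ and take expectations. For any other pair, (7) gives $\Psi_j(\beta)-\Psi_j(\alpha)\le O(\eta/w)(y(\beta)-y(\alpha))\le y(\beta)-y(\alpha)$.

**The function $Z$.** Run independent trials $0,1,\dots,N$, indicated by superscripts. Define
$$T_j(\alpha)=\frac1N\sum_{i=1}^N\Big(Y^i_{\mathcal L^0_j(\alpha)}(\alpha)-\Psi^i_{j-1}(\alpha)\Big),\qquad Z=\sum_{j=1}^J2^{-j}\Big(T_j+\tfrac12\Psi_j^0\Big).$$
The lists $\mathcal L_j^0$ are independent of the other trials, and the expectations of the $\Psi$-terms telescope. Hence $\mathbb EZ=y\pm O(\tau)$. Also $Z=O(1)$ always.

Call the outcome *good* if all trials are accurate and $|T_j-\bar y_{j-1}|\le\zeta s$ for all $j$ and all nodes. We apply Bernstein's bound to the average of each $Y_c$ over the trials, and, using (7), to the average of each $\Psi_j$. This shows that the outcome is good with probability at least $1-2^{-J}$.

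Assume that it is good. By (7), $|Z-y|\le O((\eta+\zeta)s+2^{-J})\le s/2$, so $Z$ takes values in $[0,1]$. We check that each $T_j+\frac12\Psi^0_j$ is monotone along a pair $\alpha\preceq\beta$, using the two cases of (a) in trial 0.

- *The lists and the values of $\Phi_j^0$ agree.* For $j\ge2$, accuracy gives $\mathcal L^i_{j-1}\subseteq\mathcal L_j^0$ at both nodes, since scores in two trials differ by at most 4. By (c), every summand of $T_j$ is monotone. For $j=1$ this is immediate.
- *The value of $\Phi_j^0$ increases.* Then $\Psi_j^0$ increases by $\Omega(\eta w/Q)(s(\alpha)+s(\beta))$. By (8), $T_j$ decreases by at most $2\zeta(s(\alpha)+s(\beta))$, which is less than half of that.

**Output.** At a node that is not live, set $Z=0$ if $y<\frac12$ and $Z=1$ otherwise. This preserves monotonicity, because $y$ is monotone. If the outcome is not good, set $Z=0$ everywhere. Now $Z$ is always monotone, takes values in $[0,1]$, and has mean $y\pm O(\Gamma\tau)$.

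Draw $z$ uniformly from $(0,1)$, and compare it with $Z(v^{\rm in})$ and $Z(v^{\rm out})$. Label $v$ by $2$ if both exceed $z$, and by $0$ if neither does. Label it by $\star$ if only $Z(v^{\rm out})$ does, and by $1$ if only $Z(v^{\rm in})$ does. Monotonicity gives (1).

Up to $O(\Gamma\tau)$, the labels $2$, $0$ and $\star$ have probabilities $a+\Delta$, $b+\Delta$ and $x-\Delta$, where
$$\Delta=\mathbb E\min\{Z(v^{\rm out})-Z(v^\wedge),\ Z(v^{\rm in})-Z(v^\wedge)\}\ge0 .$$
It remains to show that $\Delta\le\Gamma\rho+O(\Gamma\tau)$.

Put $p=(1-a)(1-b)$. We have $\Delta\le\min\{x,f\}+O(\Gamma\tau)$. This suffices if $\max\{x,f\}\ge wp/200$, since then $\min\{x,f\}\le200\rho/w$.

Otherwise $p/2\le s(v^\wedge)\le p$. The pairs $v^\wedge\preceq v^{\rm out}$ and $v^\wedge\preceq v^{\rm in}$ are close, and all three variances are within a constant factor of $p$. If one of the three nodes is not live, then $x\le p=O(\Gamma\tau)$ and we are done.

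So let all three be live. Both differences in $\Delta$ are $O(p)$, because $|Z-y|\le s/2$ in a good outcome. Consider the batches of $\mathcal N(v^\wedge)$ in all trials. By (b) and (c), the first difference vanishes unless one of their samples labels $v$ by $\star$. The second vanishes unless one labels $v$ by $1$. The expected numbers of such samples are $O(QmN/p)(x+\tau)$ and $O(QmN/p)(f+\tau)$. Distinct samples are independent, so the probability that both kinds occur is at most the product of these numbers. Thus
$$\Delta\le O\big((QmN)^2\big)\frac{(x+\tau)(f+\tau)}{p}\le\Gamma\rho+O(\Gamma\tau).\qquad∎$$

## 6 Concluding remarks

AMMD can be approximated within every polynomial factor in quasi-polynomial time. If one percent of the points may be missing, a polylogarithmic factor is possible in polynomial time. The guarantees are theoretical: the constants are large, and we have not implemented the algorithms.

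We did not obtain polynomial running time for exactly $k$ points. By the reduction in Appendix A.2, a polynomial-time $n^{-\epsilon}$-approximation for every $\epsilon$ would give the same for Length-Bounded Cut. It is also open whether quasi-polynomial time suffices for a polylogarithmic factor. In our analysis the obstacle is that sharpening is repeated at every level of the recursion.

## A Proofs

### A.1 Proof of Theorem 2

**Implementation.** A ladder of length $2^{i+1}$ consists of two ladders of length $2^i$, with one additional distance constraint on its endpoints. A general ladder is a concatenation of such blocks, following the binary digits of $\ell$, and its checkpoints are block endpoints. Dynamic programming over endpoints and scales therefore computes $y_s(v)$ in polynomial time. It also finds a ladder with the most moves.

Every index interval splits into at most $2h$ dyadic intervals, so $\mathrm{dist}(v_a,v_b)\le2ht$ for $a<b$. The graph $G_x$ has no cycle of length at most $L=4ht$. Thus a ladder never returns to a copy that it has left.

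A ladder with at least $M$ moves consequently projects to a set $C\subseteq V$ with $\sum_{v\in C}x_v>1$. Any two vertices of $C$ are within distance $L$ in one direction, so $|S\cap C|\le1$. We obtain an inequality that $x$ violates and the indicator vector of $S$ satisfies. Running the ellipsoid method [5] with these inequalities implements step 1.

**Scores.** Suppose that all $\delta_i(p)\le1$. The score of a ladder is then at most
$$(1+\epsilon)\,\#\text{moves}-(1-\epsilon)\,\#\text{stalls}+16\epsilon M .$$
So $0\le y_s\le(1+17\epsilon)M$, and a ladder of nonnegative score has $\ell<3M<2^{h-1}$. Moreover, extending a ladder never decreases any term $\lfloor\ell/2^i\rfloor+\delta_i(p_i)$.

Let $uv$ be an edge of $G_x$, and append $v$ to a ladder attaining $y_s(u)$. Every newly completed block has endpoint distance at most $s_i+1\le t$. Hence $y_{s+\mathbf 1}(v)\ge y_s(u)+1$. If $v$ is kept, this says $y_s(v)\ge y_s(u)+1$. Each group in step 4 is therefore independent in $G_x$, and it projects injectively to an independent set of $G$.

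**Few copies are discarded.** The probability that some $\delta_i(p)$ exceeds 1 is at most $hnMe^{-\lambda}\le\epsilon$.

Fix a copy $v$, and raise $s$ to $s+\mathbf 1$ one coordinate at a time. To study coordinate $i$, fix the other coordinates and the noise at the other scales, and assume that this noise is at most 1. As a function of $\sigma=s_i$, the value $y_s(v)$ is
$$y(\sigma)=\max_{p:\ \mathrm{dist}(p,v)\le\sigma}\big(A_p+\gamma2^i\delta_i(p)\big).$$
Here $A_p$ is the best score, computed with $\delta_i=0$, of a ladder that ends at $v$, has $p_i=p$, and meets the other constraints.

We have $A_v\ge0$. A ladder of nonnegative score can be padded with stalls at $v$ until its length is a multiple of $2^i$. This gives $A_p\le A_v+2^i$ whenever $\mathrm{dist}(p,v)\le t$. Since $\mathbb E\max_p\delta_i(p)\le1$, it follows that $\mathbb E[y(t)-y(0)]\le2^{i+1}$.

By memorylessness, an increase from $y(\sigma)$ to $y(\sigma+1)$ has conditional mean at least $\gamma2^i/\lambda$. Therefore
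$$\sum_{\sigma<t}\Pr[y(\sigma+1)>y(\sigma)]\le2\lambda/\gamma .$$
As $s_i$ is uniform, coordinate $i$ changes the value with probability at most $2\lambda/(\gamma t)\le\epsilon/h$. In total, $v$ is discarded with probability at most $2\epsilon$.

There are at least $Mk-n\ge(1-\epsilon)Mk$ copies and at most $(1+18\epsilon)M$ groups. With probability at least $\frac12$, at least a $1-4\epsilon$ fraction of the copies is kept. Some group then has at least $(1-23\epsilon)k$ members. Repeating the algorithm, rescaling $\epsilon$ and applying Lemma 1 completes the proof. ∎

### A.2 Proof of Corollary 1

Let the digraph have $n$ vertices and $m$ edges, and suppose that the distance from $s$ to $t$ must exceed $B<n$. Guess the optimum $D\ge1$, and let $L\le m$ be a parameter.

A *column* consists of points at levels $0,\dots,B+1$, with edges from each level to all higher levels. Create $Lm+1$ columns for each vertex. In the columns of $s$ keep only level $0$, and in those of $t$ keep only level $B+1$.

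For each edge $uv$, create a row of $L$ columns. Join every column of $u$ to the first of them with length 1. Join consecutive columns of the row with length 0, and join the last one to every column of $v$ with length 0. A join of length $\lambda$ consists of edges from each level $i$ to all levels $j>i+\lambda$. Let $d$ be the shortest-path distance in the resulting unweighted digraph, capped at $L+1$. Let $k$ be the number of columns minus $LD$.

Take an optimal cut, and let $\phi(v)$ be the remaining distance from $s$ to $v$, capped at $B+1$. Select level $\phi(v)$ in the columns of $v$ and in the rows of all uncut edges entering $v$. A walk leaving a selected point stays strictly above the selected levels until it enters the row of a cut edge, and that row has $L$ columns. Thus $R^*=L+1$.

A $\frac1L$-approximation therefore returns an independent set of size $k$. It meets each column at most once, so it misses exactly $LD$ columns. Every vertex has a column that is met; let $\phi(v)$ be the selected level in one such column. Delete the at most $LD$ edges whose row contains a missed column. Independence gives $\phi(v)\le\phi(u)+1$ on every remaining edge $uv$. Since $\phi(s)=0$ and $\phi(t)=B+1$, the deleted edges form a feasible cut.

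The instance has $n^{O(1)}$ points, with an exponent that does not depend on $L$. Theorem 1 thus allows $L=\lceil n^\epsilon\rceil$. If this exceeds $m$, deleting all edges already suffices. ∎
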